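\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\RR{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\mm{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf Thermoacoustic tomography with unknown sound speed\\[.2em] and unknown attenuation of variable order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{}
\begin{abstract}
\noindent{\sc Abstract.} We consider thermoacoustic tomography in tissue whose power-law attenuation has an unknown exponent that varies in space. For the fractional Kelvin--Voigt and constant-$Q$ models we prove that one passive measurement determines the sound speed, the attenuation, the exponent and the source simultaneously. The exponent is a Morse function with no local extremum inside the tissue. The other coefficients need only be bounded and measurable, and the source is any nonzero nonnegative $L^2$ function. If the surrounding fluid is viscous, an arbitrarily short recording on an arbitrarily small patch is enough. For the Szabo and fractional Zener models, the data determine the source and the attenuation whatever the speed. Finally, for any exponent whose level sets have measure zero, we give a formula that turns the data into those of the lossless medium without using any knowledge of the attenuation.
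\end{abstract}

\noindent{\it Key words:} Multiwave imaging; unknown sound speed; power-law attenuation; variable order; viscoelasticity

\section{Introduction}

Soft tissue absorbs ultrasound at a rate that grows like a power of the frequency, and the exponent changes from one tissue to another. In the time domain such a law involves fractional derivatives whose order depends on the position. The pressure generated by a short pulse of radiation solves
\begin{equation}\label{wave}
\left\{\begin{array}{ll} q(x,\partial_t)u-\Delta u=\delta'(t)F(x),&(t,x)\in\RR\times\RR^3,\\ u=0,&t<0,\end{array}\right.
\end{equation}
where $q(x,\partial_t)$ is the causal convolution which the Laplace transform turns into multiplication by $q(x,s)$. The quotient $q/s^2$ is the compressibility of the medium, and $F$ is the thermal expansion that the pulse adds to the balance of mass (see \cite{KS}). A lossless medium has $q=c^{-2}s^2$, and then \eqref{wave} is the wave equation with initial pressure $f=c^2F$. We consider a body $\Omega$ that obeys one of the two laws
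\begin{align}
q(x,s)&=n(x)s^2+\beta(x)s^{1+\alpha(x)},\tag{A}\\
q(x,s)&=n(x)s^2+\frac{\beta(x)s^2}{1+\rho(x)s^{\alpha(x)}},\tag{B}
\end{align}
with $0<\alpha(x)<1$. For $n=0$, law (A) is the constant-$Q$ model \cite{Kj} and law (B) is the fractional Kelvin--Voigt model of Caputo and Wismer \cite{Ca,Wi}. In both of these $\beta=c^{-2}$, where $c$ is the sound speed at a reference frequency in (A) and at low frequency in (B). For $n>0$ we obtain, respectively, Szabo's model \cite{Sz} and the fractional Zener model \cite{HN}. The question we address is whether one recording of $u$ outside $\Omega$ determines the source and the medium together.

The recovery of the source in a known medium is well understood. See \cite{FPR} for constant speed, \cite{SU09} for variable speed, and \cite{Ho,Pa} for viscous damping. Acosta and Palacios \cite{AP18} treated regular memory kernels under a convex foliation condition. They were motivated by the variation of the exponent across tissues, and they named singular kernels and viscoelastic media as the next cases to understand. Fractional damping of order less than one was studied later in \cite{HKSY,AP25}, again under convexity hypotheses. All these works, like the compensation algorithms of \cite{TZC,Hu}, take the speed and the attenuation as given.

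In practice neither is known. Even without attenuation, the joint recovery of the speed and the source is an open problem, and its linearization is unstable in every scale of Sobolev spaces \cite{SU13b}. The positive results need structure on the speed. It is radial in \cite{FH}, constant in \cite{LU}, subject to a monotonicity or harmonicity condition in \cite{KM,KU25}, piecewise constant in \cite{KL}, or tied to the source by a known relation in \cite{Mo}.

We show that a varying exponent, which has been regarded as an obstacle, makes the joint problem solvable. Theorem \ref{main} says that the data determine $\alpha$, $\beta$, $\rho$ and $F$. For the constant-$Q$ and Kelvin--Voigt models this is the whole medium, sound speed included. The speed may be any measurable function bounded between two positive constants, so no smallness, monotonicity, convexity or non-trapping condition is placed on it. Every nonzero source $F\geq0$ is allowed. The geometric hypothesis falls on the exponent, which must have no local extremum in the interior of the body. Theorem \ref{blind} dispenses with that hypothesis and removes an unknown attenuation from the data.

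The mechanism is as follows. For small $s$, the Laplace transform of the data is a superposition of powers $s^\lambda$ with $\lambda$ real. The integer powers are exactly the lossless data. The first non-integer powers have as coefficients the Newtonian potentials of layers carried by the level surfaces of $\alpha$. The density of such a layer is a coefficient of the medium times a Taylor coefficient of the wave, both evaluated on the surface. A surface with an edge does not hide its density from the exterior, so the level surfaces act as detectors buried in the tissue. These surfaces are unknown, and the main step is to identify them, one level after another.

Several ingredients have precedents. Low-frequency expansions were applied to the joint problem by Liu and Uhlmann \cite{LU}. A variable order was recovered from the behavior at small $s$ by Kian, Soccorsi and Yamamoto \cite{KSY}, for diffusion equations and with many known inputs, and by Hong, Jin and Kian \cite{HJK} in one dimension. Janno \cite{Ja} used an irrational constant order to recover a source together with an initial state. Kian and Uhlmann \cite{KU26} used nonlocal attenuation to solve coefficient problems that are open without it, from a source-to-solution map. We are not aware of an earlier result that recovers a variable exponent together with an unknown speed and an unknown source.

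Our results do not settle the lossless problem. They do not recover an exponent that has interior extrema, and when $n>0$ we recover $n$ itself only under a convexity condition (Theorem \ref{speed}). The proofs rely on analytic continuation, and we give no stability estimate.

Section 2 defines the measurement and decomposes it into powers of $s$. The simultaneous uniqueness theorem is proved in Section 3. Section 4 contains the formula for the lossless data, its consequences, and formulas for the coefficients. The direct problem is treated in the appendix.

\section{Preliminaries}

\subsection{Direct problem}

Let $\Omega\subset\RR^3$ be a bounded domain with smooth boundary whose exterior $\Omega^e=\RR^3\setminus\overline\Omega$ is connected. The exterior is filled with a known fluid of viscosity $\varepsilon\geq0$, that is,
\[
q(x,s)=\kappa(s)^2\quad\text{for }x\in\Omega^e,\qquad \kappa(s)=s(1+\varepsilon s)^{-1/2}.
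\]

\begin{condition}\label{c1}
In $\Omega$ the symbol $q$ is given by (A) or (B). The coefficients are bounded and measurable, $n\geq0$, the functions $\beta$ and $\rho$ are bounded below by positive constants, and $0<\alpha_-\leq\alpha\leq\alpha_+<1$ for some constants $\alpha_\pm$. The source $F\in L^2(\RR^3)$ is real and vanishes outside $\Omega$.
\end{condition}

For $\Re s>0$ the equation
\begin{equation}\label{helm}
(-\Delta+q(x,s))U=F
\end{equation}
has a unique solution $U(s)\in H^1(\RR^3)$. It is holomorphic in $s$ and polynomially bounded for $\Re s\geq1$. The solution $u$ of \eqref{wave} is the causal distribution with Laplace transform $sU(s)$. If $\varepsilon>0$ and $n=0$, then $u$ is analytic in $t>0$ with values in $H^1(\RR^3)$. These facts are proved in the appendix.

Put $V=q-\kappa^2$, which vanishes in $\Omega^e$. For $s>0$, equation \eqref{helm} can be written as
\begin{equation}\label{LS}
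U(s,x)=\int_\Omega G_s(x,y)\big(F(y)-V(y,s)U(s,y)\big)dy,\qquad G_s(x,y)=\frac{e^{-\kappa(s)|x-y|}}{4\pi|x-y|}.
\end{equation}

Let $\Gamma$ be a nonempty relatively open subset of a sphere that encloses $\overline\Omega$. The measurement is $u|_{I\times\Gamma}$. In general we take $I=\RR$. When $\varepsilon>0$ and the media under consideration have $n=0$, we allow $I$ to be any nonempty open interval in $(0,\infty)$. Two media with their sources are distinguished by a subscript $j=1,2$, and we say that they have {\it the same data} if $u_1=u_2$ on $I\times\Gamma$ for such an $I$.

\begin{lemma}\label{data}
If two media satisfying Condition \ref{c1} have the same data, then $U_1(s,x)=U_2(s,x)$ for all $s>0$ and $x\in\Omega^e$.
\end{lemma}

\begin{proof}
If $I=\RR$, the Laplace transform gives $U_1=U_2$ on $\Gamma$. In the other case, analyticity gives $u_1=u_2$ on $(0,\infty)\times\Gamma$. The difference of the traces is then supported at $t=0$, so $s(U_1-U_2)|_\Gamma$ is a polynomial in $s$. By \eqref{LS} it tends to zero as $s\to+\infty$, because $\Gamma$ is at a positive distance from $\Omega$ and $\kappa(s)$ grows like $s^{1/2}$. Hence $U_1=U_2$ on $\Gamma$ in this case too.

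For $s>0$, the difference $U_1-U_2$ solves $(-\Delta+\kappa^2)W=0$ in $\Omega^e$, so it is real analytic there. It therefore vanishes on the whole sphere. Since it belongs to $H^1$, it vanishes outside the sphere, and then in the connected set $\Omega^e$.
\end{proof}

\subsection{Decomposition into powers of $s$}

For small $s$, both laws take the form
\[
q=n^0s^2+\sum_{l\geq1}\beta_l\,s^{k+l\alpha}\quad\text{in }\Omega,
\]
where
\[
\begin{array}{llll}
k=1,&n^0=n,&\beta_1=\beta,\quad\beta_l=0\ \ (l\geq2)&\text{for (A)},\\[.2em]
k=2,&n^0=n+\beta,&\beta_l=(-\rho)^l\beta&\text{for (B)}.
\end{array}
\]
We call the terms of the sum {\it memory terms}. Let $U^0(s)\in H^1(\RR^3)$, $s>0$, solve \eqref{helm} with $q$ replaced by $n^0s^2$ in $\Omega$. This is the field produced by the same source in a lossless body. We also write
\[
G(x,y)=\frac1{4\pi|x-y|},\qquad Gw(x)=\int_\Omega G(x,y)w(y)dy,\qquad \phi=GF,\qquad \mm=\frac1{4\pi}\int_\Omega F\,dx.
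\]
The function $\phi$ is bounded and continuous.

\begin{proposition}\label{powers}
Assume Condition \ref{c1}, and assume that every level set of $\alpha$ has measure zero. There is $s_0>0$ such that for each $x\in\Omega^e$ there is a unique real Radon measure $\nu_x$ on $[0,\infty)$ with $\int s_0^\lambda\,d|\nu_x|<\infty$ and
\begin{equation}\label{mellin}
U(s,x)=\int s^\lambda\,d\nu_x(\lambda),\qquad 0<s\leq s_0.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[\rm(i)] We have $\nu_x=\nu_x^0+\nu_x^c$, where $\nu^0_x$ is carried by the integers and $\nu_x^c$ has no atoms and is carried by $(k,\infty)$. Moreover $\int s^\lambda d\nu^0_x=U^0(s,x)$ and $\nu_x^0(\{0\})=\phi(x)$.
\item[\rm(ii)] For $g\in C_c((0,2))$ there is a constant $C_g$, independent of $x$, such that
\begin{equation}\label{band}
\int g(\lambda-k)\,d\nu_x^c(\lambda)=-Gh_g(x)+C_g.
\end{equation}
Here, for {\rm(A)} and {\rm(B)} respectively,
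\begin{align}
h_g(y)&=\beta(y)\Big[\phi(y)g(\alpha(y))-\mm\,g(1+\alpha(y))\nonumber\\
&\hspace{5em}-\int_\Omega G(y,y')\beta(y')\phi(y')\,g\big(1+\alpha(y)+\alpha(y')\big)dy'\Big],\label{hA}\\
h_g&=\sum_{l\geq1}(-\rho)^l\beta\,\big[\phi\,g(l\alpha)-\mm\,g(1+l\alpha)\big].\label{hB}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
For small $s$ we can iterate \eqref{LS}:
\begin{equation}\label{born}
U(s,x)=\sum_{p\geq0}(-1)^p\int_{\Omega^{p+1}}G_s(x,y_1)V(y_1,s)G_s(y_1,y_2)\cdots V(y_p,s)G_s(y_p,y_{p+1})F(y_{p+1})\,dy.
\end{equation}
The function $\kappa(s)=s+O(s^2)$ is holomorphic near $0$. Hence $G_s=\sum_{i\geq0}s^iG^{(i)}$, where
\[
G^{(0)}=G,\qquad G^{(1)}=-\frac1{4\pi},\qquad \sum_is_0^i|G^{(i)}(x,y)|\leq e^{C|x-y|}G(x,y)
\]
for small $s_0$. In $\Omega$, the potential $V$ is the sum of the memory terms and of $n^0s^2-\kappa^2$, which is a power series in $s$ with no term below $s^2$. At $s=s_0$, the sum of the absolute values of all these terms is $O(s_0)$ uniformly in $\Omega$. Since $G$ maps $L^2(\Omega)$ boundedly to $L^\infty(\Omega)$, we can fix $s_0$ so small that \eqref{born}, with all these expansions inserted, converges absolutely at $s=s_0$.

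Each resulting term has the form
\[
\int_{\Omega^{p+1}}K(y)\,s^{\,i+l_1\alpha(y_1)+\dots+l_p\alpha(y_p)}\,dy,
\]
with $K$ integrable and $i,l_1,\dots,l_p$ nonnegative integers. We push the measure $K\,dy$ forward by the exponent and add over all the terms. This defines $\nu_x$.

The terms with $l_1=\dots=l_p=0$ give point masses at integers, and their sum is the series \eqref{born} for $U^0$. If some $l_r\neq0$, the exponent exceeds $k$. In that case, once the other variables are fixed, the exponent takes any given value only on a null set of points $y_r$. By Fubini's theorem such a term has no atoms. This proves (i).

For (ii) we list the terms that contain a memory factor and whose exponent can be less than $k+2$. For $p=1$ they come from
\[
-\int_\Omega\Big(G(x,y)-\frac s{4\pi}\Big)\sum_l\beta_l(y)s^{k+l\alpha(y)}\big(\phi(y)-\mm s\big)dy,
\]
without the product of the two corrections of order $s$. The correction $-s/4\pi$ contributes the constant $C_g$. For (B), every term with $p\geq2$ and a memory factor has exponent greater than $4$. For (A), the only such term whose exponent can be less than $3$ is
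\[
\int_{\Omega^2}G(x,y)\beta(y)G(y,y')\beta(y')\phi(y')\,s^{2+\alpha(y)+\alpha(y')}\,dy\,dy'.
\]
This gives \eqref{band}.

Finally,
\begin{equation}\label{calU}
\mathcal U(\zeta,x)=\int e^{\lambda\zeta}\,d\nu_x(\lambda)
\end{equation}
is holomorphic for $\Re\zeta<\log s_0$ and equals $U(e^\zeta,x)$ for real $\zeta$. On the line $\Re\zeta=\zeta_0$ it is the Fourier transform of the finite measure $e^{\lambda\zeta_0}\nu_x$. So $\nu_x$ is determined by the values of $U(s,x)$ for arbitrarily small $s>0$.
\end{proof}

\section{Uniqueness}

This section is devoted to the simultaneous determination of the medium and the source. We impose the following hypothesis on the exponent.

\begin{condition}\label{c2}
The function $\alpha$ is smooth on $\overline\Omega$. Its critical points, if there are any, lie in $\Omega$ and are nondegenerate saddles. It is not constant on any nonempty open subset of $\partial\Omega$.
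\end{condition}

Among Morse functions on $\overline\Omega$, this says only that $\alpha$ has no local extremum in $\Omega$. It describes a graded tissue whose layers may be curved and are not known. The variation of $\alpha$ may be as small as we like.

\begin{theorem}\label{main}
Let two media satisfy Conditions \ref{c1} and \ref{c2}, with sources $F_j\geq0$ that are not identically zero. If they have the same data, then they obey the same law, and
\[
\alpha_1=\alpha_2,\qquad\beta_1=\beta_2,\qquad F_1=F_2,\qquad\text{and in case {\rm(B)} also}\quad\rho_1=\rho_2.
\]
In particular, for the constant-$Q$ and fractional Kelvin--Voigt models $(n=0$, $\beta=c^{-2})$, the data determine the sound speed, all the attenuation parameters and the source. For these two models and $\varepsilon>0$, the time interval $I$ may be arbitrarily short.
\end{theorem}

\begin{remark}
The coefficients $n_1$ and $n_2$ are not assumed to be known or equal. The two exponents need not be close to each other, or agree on $\partial\Omega$.
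\end{remark}

\begin{remark}
Some variation of the attenuation law has to be used. If $q=c^{-2}(x)s^2/(1+\rho s^\alpha)$ held in all of space with $\rho$ and $\alpha$ constant, a change of the variable $s$ would turn the problem into the open lossless one.
\end{remark}

Let $\alpha$ satisfy Condition \ref{c2} and put $\Sigma(a)=\{y\in\overline\Omega:\alpha(y)=a\}$. We call $a$ {\it regular} if it is a regular value of both $\alpha$ and $\alpha|_{\partial\Omega}$. By Sard's theorem almost every $a$ is regular. In that case $\Sigma(a)$ is empty or is a compact smooth surface with boundary $\Sigma(a)\cap\partial\Omega$. For a bounded Borel function $w$ we define the single layer potential
\[
S^a[w](x)=\int_{\Sigma(a)}G(x,y)\frac{w(y)}{|\nabla\alpha(y)|}\,dS(y).
\]
It is continuous in $\RR^3$, harmonic off $\Sigma(a)$, and tends to zero at infinity. Its Laplacian is the measure $-w|\nabla\alpha|^{-1}dS$ on $\Sigma(a)$. The coarea formula gives
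\begin{equation}\label{coarea}
G\big(w\,g(\alpha)\big)(x)=\int g(a)\,S^a[w](x)\,da,\qquad x\in\Omega^e.
\end{equation}
We work with bounded Borel representatives of all the coefficients. When there are two exponents we write $\Sigma_j(a)$ and $S_j^a$.

The first lemma says that the density on an isolated level surface can be read from outside.

\begin{lemma}\label{edge}
Let $\alpha$ satisfy Condition \ref{c2} and let $a$ be regular. Let $W$ be harmonic outside a compact set $E\subset\overline\Omega$ that is disjoint from $\Sigma(a)$. If $S^a[w]+W=0$ in $\Omega^e$, then $w=0$ almost everywhere on $\Sigma(a)$.
\end{lemma}

\begin{proof}
Let $\Sigma'$ be a component of $\Sigma(a)$. If it had no boundary, it would be a closed surface in $\Omega$. Since $\Omega^e$ is connected, the region it encloses would lie in $\Omega$. The function $\alpha$, being constant on $\Sigma'$, would have a local extremum in that region. So $\Sigma'$ has a nonempty boundary, which lies on $\partial\Omega$.

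Take a thin neighborhood $N$ of $\Sigma'$ that avoids $E$ and the other components. The set $N\setminus\Sigma'$ is connected, because one can pass from one side of $\Sigma'$ to the other around its edge, and it meets $\Omega^e$. The function $S^a[w]+W$ is harmonic in $N\setminus\Sigma'$, so it vanishes there, and by continuity it vanishes in $N$. Taking the Laplacian gives $w=0$ on $\Sigma'$.
\end{proof}

Level surfaces of two different exponents may cross and enclose regions, and one surface may hide part of the other. The second lemma shows that nothing is hidden just above a level up to which the exponents agree. We write
\[
m=\min(\alpha_1,\alpha_2),\qquad M=\max(\alpha_1,\alpha_2).
\]

\begin{lemma}\label{pair}
Let $\alpha_1,\alpha_2$ satisfy Condition \ref{c2}, and suppose that $\alpha_1=\alpha_2$ on $\{m<a_0\}$. There is $\eta>0$ with the following property. If $a\in(a_0,a_0+\eta)$ is regular for both exponents and $S_1^a[w_1]=S_2^a[w_2]$ in $\Omega^e$, then this equality holds in all of $\RR^3$.
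\end{lemma}

\begin{proof}
We first claim that there is $\eta_0>0$ such that
\begin{equation}\label{acute}
\nabla\alpha_1\cdot\nabla\alpha_2>0\quad\text{at every point of $\Omega$ where}\quad a_0<\alpha_1=\alpha_2\leq a_0+\eta_0.
\end{equation}
Otherwise there is a sequence of points at which $\alpha_1=\alpha_2>a_0$ and $\nabla\alpha_1\cdot\nabla\alpha_2\leq0$, converging to some $p\in\overline\Omega$ with $\alpha_1(p)=\alpha_2(p)=a_0$.

Suppose that $p$ lies in the closure of the open set $\Omega\cap\{m<a_0\}$. Then $\alpha_1$ and $\alpha_2$ agree to second order at $p$. Either their common gradient at $p$ is nonzero, or $\nabla\alpha_j(x)=H(x-p)+O(|x-p|^2)$ with the same invertible matrix $H$. In both cases $\nabla\alpha_1\cdot\nabla\alpha_2>0$ in a punctured neighborhood of $p$, a contradiction. If $p$ is not in that closure, it is a local minimum of both functions on $\overline\Omega$. Then $p\in\partial\Omega$, and both gradients at $p$ are positive multiples of the inner normal. This is again a contradiction, and \eqref{acute} follows.

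We draw two consequences.
\begin{enumerate}
\item[(a)] $m$ has no local maximum in $\Omega$ with value in $(a_0,a_0+\eta_0]$.
\item[(b)] $M$ has no local minimum in $\Omega$ with value at most $a_0+\eta_0$.
\end{enumerate}
Indeed, near a point where $\alpha_1\neq\alpha_2$, each of $m$ and $M$ coincides with one of the exponents, and these have no interior extrema. At a point as in \eqref{acute}, both exponents increase strictly in the direction $\nabla\alpha_1+\nabla\alpha_2$ and decrease strictly in the opposite one. Finally, near a point of $\Omega$ where $\alpha_1=\alpha_2\leq a_0$ there are points where $\alpha_1$ is smaller, and at those points $M=\alpha_1$.

Next we show that every component $C$ of $\{x\in\overline\Omega:m(x)>a_0\}$ meets $\partial\Omega$. Suppose that one does not. Then $C$ is an open subset of $\Omega$ and $m=a_0$ on $\partial C$. A point of $\partial C\cap\Omega$ is a limit of points where $m<a_0$, since neither exponent has an interior minimum. So $\alpha_1=\alpha_2=a_0$ on $\partial C\cap\Omega$.

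Moreover, $\partial C\cap\Omega$ is dense in $\partial C$. If it were not, $C$ would contain the part in $\Omega$ of a neighborhood of some point of $\partial\Omega$. Then $m=a_0$ on an open piece of $\partial\Omega$, so one of the exponents is constant on a smaller open piece, contrary to Condition \ref{c2}. Hence $\alpha_1=a_0$ on all of $\partial C$, while $\alpha_1>a_0$ in $C$. This produces an interior maximum of $\alpha_1$, which is impossible.

Cover the compact set $\{m\geq a_0+\eta_0\}$ by finitely many connected, relatively open subsets of $\{m>a_0+\eta_0/2\}$. By what we have just shown, each of them can be joined to $\partial\Omega$ by a path in $\{m>a_0\}$. Choose $\eta\in(0,\eta_0/2)$ so that $m>a_0+\eta$ on these paths, and let $a\in(a_0,a_0+\eta)$.

Every component of $\{m>a\}$ meets $\partial\Omega$. Indeed, $m$ attains its maximum over the component. By (a), it does so on $\partial\Omega$ or at a point where $m>a_0+\eta_0$, and in the latter case the component contains one of our paths. Every component of $\{M<a\}$ meets $\partial\Omega$ as well, because by (b) the minimum of $M$ over it is attained on $\partial\Omega$. Thus both sets lie in the unbounded component $O$ of the complement of $\Sigma=\Sigma_1(a)\cup\Sigma_2(a)$.

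At a point of $\Sigma\cap\Omega$ we have $m=a$ or $M=a$. By (a) and (b), such a point is a limit of points of $\{m>a\}\cup\{M<a\}$. Points of $\Sigma\cap\partial\Omega$ are limits of points of $\Omega^e$. Therefore $\Sigma\subset\overline O$.

The function $S_1^a[w_1]-S_2^a[w_2]$ is harmonic off $\Sigma$ and vanishes in $\Omega^e$, so it vanishes in $O$. By continuity it vanishes on $\Sigma$. By the maximum principle it vanishes in the bounded components of $\RR^3\setminus\Sigma$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The level sets of the exponents have measure zero. By Lemma \ref{data} and Proposition \ref{powers}, the two media have the same measures $\nu_x$ for $x\in\Omega^e$, and hence the same $\nu_x^0$ and $\nu_x^c$. The masses at $\lambda=0$ give $\phi_1=\phi_2$ in $\Omega^e$. Letting $|x|\to\infty$ we find that $\mm_1=\mm_2=:\mm$. Since the sources are nonnegative and nonzero,
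\[
\mm>0\qquad\text{and}\qquad\phi_j>0\quad\text{in }\RR^3.
\]

For (B), the measure $\nu^c_x$ vanishes on $(1,2)$. For (A) it does not vanish there for all $x$. To see this, take $g\in C_c((0,1))$ equal to $1$ on $[\alpha_-,\alpha_+]$. Then the right side of \eqref{band} is $-G(\beta\phi)+C_g$, which is not constant in $\Omega^e$. So the two media obey the same law. The potentials in \eqref{band} tend to zero at infinity, so the constants $C_g$ agree, and
\begin{equation}\label{key}
G(h_{g,1}-h_{g,2})=0\quad\text{in }\Omega^e,\qquad g\in C_c((0,2)).
\end{equation}

\medskip\noindent{\it Step 1: the exponent.}
Take $g\in C_c((0,1))$. For both laws we then have $h_g=\sum_lw_l\,g(l\alpha)$ with $w_l=\beta_l\phi$, and only finitely many terms are nonzero. We write $w_{l,j}$ for the function $w_l$ of the $j$th medium. By \eqref{coarea} and \eqref{key}, for almost every $a\in(0,1)$,
\begin{equation}\label{layers}
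\sum_{l\geq1}\frac1l\Big(S_1^{a/l}[w_{l,1}]-S_2^{a/l}[w_{l,2}]\Big)=0\quad\text{in }\Omega^e.
\end{equation}
The exceptional set of $a$ can be chosen independently of $x$: use a countable dense set of points $x$, and then continuity. We may also assume that all the numbers $a/l$ are regular for both exponents.

Suppose that $\alpha_1\neq\alpha_2$, and put
\[
a_0=\inf\{m(x):\alpha_1(x)\neq\alpha_2(x)\}\in(0,1).
\]
Let $\eta<\min(a_0,1-a_0)$ be as in Lemma \ref{pair}, and let $a\in(a_0,a_0+\eta)$ satisfy \eqref{layers}. For $l\geq2$ we have $a/l<a_0$. So $\Sigma_1(a/l)=\Sigma_2(a/l)$, and the two exponents agree near this surface. These surfaces are disjoint from each other and from $\Sigma_1(a)\cup\Sigma_2(a)$. By Lemma \ref{edge}, the terms of \eqref{layers} with $l\geq2$ vanish. Lemma \ref{pair} then gives $S_1^a[w_{1,1}]=S_2^a[w_{1,2}]$ in $\RR^3$.

We take the Laplacian and integrate in $a$ against $g\in C_c((a_0,a_0+\eta))$. The coarea formula yields
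\begin{equation}\label{same}
w_{1,1}\,g(\alpha_1)=w_{1,2}\,g(\alpha_2)\quad\text{almost everywhere in }\Omega.
\end{equation}
The open set $\{x\in\Omega:\alpha_1\neq\alpha_2,\ m<a_0+\eta\}$ is nonempty, and $m>a_0$ on it outside a null set. Pick a point $x$ of it at which, say, $a_0<\alpha_1(x)<\alpha_2(x)$. Take $g$ supported close to $\alpha_1(x)$, with $g(\alpha_1(x))=1$. Near $x$ the right side of \eqref{same} is zero. The left side is not, because $w_1$ is $\beta\phi$ or $-\rho\beta\phi$. This contradiction shows that $\alpha_1=\alpha_2=:\alpha$.

\medskip\noindent{\it Step 2: the other coefficients for law {\rm(B)}.}
By \eqref{hB}, \eqref{coarea} and \eqref{key}, for almost every $b\in(0,2)$ the potential
\begin{equation}\label{Pb}
P_b=\sum_{l\geq1}\frac1l\Big(S^{b/l}\big[(-\rho)^l\beta\phi\big]-\mm\,S^{(b-1)/l}\big[(-\rho)^l\beta\big]\Big)
\end{equation}
is the same in $\Omega^e$ for the two media. The sum is finite. For almost every $b$, the levels that occur in it are regular and pairwise distinct. By Lemma \ref{edge}, the two media have the same density on each of the corresponding surfaces.

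As $b$ runs over $(0,2)$, each of the three levels $b$, $b/2$ and $b-1$ runs over the whole range of $\alpha$. By the coarea formula, the three functions
\[
\rho\beta\phi,\qquad\rho^2\beta\phi,\qquad\rho\beta
\]
are therefore the same for the two media, almost everywhere in $\Omega$. They are positive, so taking quotients gives $\rho_1=\rho_2$, $\beta_1=\beta_2$ and $\phi_1=\phi_2$ in $\Omega$.

\medskip\noindent{\it Step 3: the other coefficients for law {\rm(A)}.}
Now \eqref{layers} has only the term $l=1$, and Lemma \ref{edge} gives $\beta_1\phi_1=\beta_2\phi_2=:w$ in $\Omega$. Put $d=\beta_1-\beta_2$. We use \eqref{key} with $g(\lambda)=\tilde g(\lambda-1)$, where $\tilde g\in C_c((0,1))$. By \eqref{hA}, the function
\begin{equation}\label{volterra}
d(y)\Big[\mm\,\tilde g(\alpha(y))+\int_\Omega G(y,y')w(y')\,\tilde g\big(\alpha(y)+\alpha(y')\big)dy'\Big]
\end{equation}
has zero potential in $\Omega^e$.

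Suppose that $d=0$ almost everywhere on $\{\alpha<a\}$, which is trivially true for $a=0$. Let $\tilde g$ be supported in $(0,a+\alpha_-)$. The integral in \eqref{volterra} can then be nonzero only where $\alpha(y)<a$, so its product with $d$ vanishes. Hence $G(d\,\tilde g(\alpha))=0$ in $\Omega^e$. By \eqref{coarea} and Lemma \ref{edge}, $d=0$ almost everywhere on $\{\alpha<a+\alpha_-\}$. After finitely many steps we get $\beta_1=\beta_2$, and then $\phi_1=\phi_2$ in $\Omega$.

\medskip
For both laws we have shown that $\phi_1=\phi_2$ in $\RR^3$. Since $F_j=-\Delta\phi_j$, the sources agree.
\end{proof}

\section{Reconstruction}

Our first aim is to compensate for the attenuation without knowing it. The data give $U(s,x)$ for $s>0$ and $x\in\Omega^e$. Analytic continuation of $\zeta\mapsto U(e^\zeta,x)$ then gives the function $\mathcal U$ of \eqref{calU}. We average it over the sheets of the logarithm. No regularity or geometric hypothesis on $\alpha$ is needed for this, and the source may change sign.

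\begin{theorem}\label{blind}
Assume Condition \ref{c1}, and assume that every level set of $\alpha$ has measure zero. Then
\begin{equation}\label{mean}
U^0(s,x)=\lim_{J\to\infty}\frac1J\sum_{r=1}^J\mathcal U(\log s+2\pi ir,x),\qquad0<s<s_0,\quad x\in\Omega^e.
\end{equation}
Consequently, two such media with the same data satisfy $U_1^0(s,x)=U^0_2(s,x)$ for all $s>0$ and $x\in\Omega^e$. If in addition $n_1^0=n_2^0$ and this function is bounded below by a positive constant, then $F_1=F_2$, whatever the two attenuations are.
\end{theorem}

\begin{proof}
The averages $J^{-1}\sum_{r=1}^Je^{2\pi ir\lambda}$ are bounded by $1$. They tend to $1$ if $\lambda$ is an integer and to $0$ otherwise. By dominated convergence, the limit in \eqref{mean} is the integral of $s^\lambda$ against the restriction of $\nu_x$ to the integers. By Proposition \ref{powers}(i), this is $U^0(s,x)$. The function $U^0$ is real analytic in $s>0$, because its equation is coercive and depends analytically on $s$. The second assertion thus follows from Lemma \ref{data}.

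Now let $n_1^0=n_2^0=n^0$, and extend $n^0$ by $1$ to a ball $B\supset\overline\Omega$. The difference $W=U_1^0-U_2^0$ vanishes in $\Omega^e$, so it solves $(-\Delta+s^2n^0)W=F_1-F_2$ in $B$. That is,
\[
W=(L+s^2)^{-1}\psi,\qquad\psi=(F_1-F_2)/n^0,
\]
where $L=-(n^0)^{-1}\Delta$ is the Dirichlet operator in $L^2(B;n^0dx)$. The right side is meromorphic in $s^2$, and its residues are the projections of $\psi$ on the eigenspaces of $L$. These residues vanish in $B\setminus\overline\Omega$. By unique continuation for the Laplacian with a bounded potential, they vanish in $B$. Hence $\psi=0$.
\end{proof}

Suppose that $\varepsilon=0$, and put $c=(n^0)^{-1/2}$ in $\Omega$ and $c=1$ outside. Then $sU^0$ is the Laplace transform of the solution of
\begin{equation}\label{lossless}
\partial_t^2u^0-c^2\Delta u^0=0,\qquad u^0|_{t=0}=c^2F,\qquad\partial_tu^0|_{t=0}=0.
\end{equation}
So any method for the lossless problem can be applied after \eqref{mean}. For a known, smooth, non-trapping speed, the time reversal series of \cite{SU09} is one such method.

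We can also recover the coefficient $n$ in the Szabo and Zener models. For this we use a special case of the global uniqueness theorem of Moradifam \cite[\S2.3]{Mo}, which rests on \cite{SU13a}:

\begin{quote}\it
Let $c_1,c_2$ be smooth positive speeds, equal to $1$ outside $\Omega$ and to each other outside a compact set $K\subset\Omega$. Let $F\in C_c^\infty(\Omega)$ be positive on $K$. Suppose that the spheres centered at some $x_0\notin\overline\Omega$ are strictly convex for the metric $c_1^{-2}dx^2$. If the two solutions of \eqref{lossless} agree on $(0,\infty)\times\partial\Omega$, then $c_1=c_2$.
\end{quote}

\noindent The convexity holds when $(x-x_0)\cdot\nabla c_1<c_1$, which is the condition on the speed used in \cite{AP18}.

\begin{theorem}\label{speed}
In the setting of Theorem \ref{main}, let $\varepsilon=0$. Suppose that the speeds $c_j=(n^0_j)^{-1/2}$, extended by $1$, and the source $F_1$ satisfy the above hypotheses on smoothness, positivity and convexity. Then $n_1=n_2$, so the two media and the two sources coincide.
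\end{theorem}

\begin{proof}
Theorem \ref{main} gives $F_1=F_2$ and $\beta_1=\beta_2$. By Theorem \ref{blind}, the solutions of \eqref{lossless} agree in $\Omega^e$ for all times, and hence on $\partial\Omega$. The quoted result gives $n^0_1=n^0_2$.
\end{proof}

We finish by recording the formulas contained in the proof of Theorem \ref{main} for law (B). The measure $\nu_x$ is obtained from $\mathcal U$ by Fourier inversion along a vertical line. By \eqref{band}, the density of $\nu^c_x$ at $\lambda=2+b$ is $-P_b(x)$ up to an additive constant, which is fixed by the decay of $P_b$ at infinity. Step 1 shows that only one admissible exponent is compatible with these potentials.

Once $\alpha$ is known, $P_b$ continues harmonically from $\Omega^e$ to both sides of each surface in \eqref{Pb}. For $y$ on one of these surfaces, let $D(b,y)$ be $|\nabla\alpha(y)|$ times the surface density of $-\Delta P_b$ at $y$. This density is given by the jump of the normal derivative of $P_b$. Put
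\[
D_1(y)=D(\alpha(y),y),\qquad D_2(y)=D(2\alpha(y),y),\qquad D_3(y)=D(1+\alpha(y),y).
\]
Then $D_1=-\rho\beta\phi$, $D_2=\frac12\rho^2\beta\phi$ and $D_3=\mm\rho\beta$ almost everywhere. Therefore, in $\Omega$,
\[
\rho=-\frac{2D_2}{D_1},\qquad\beta=\frac{D_3}{\mm\rho},\qquad F=\mm\,\Delta\Big(\frac{D_1}{D_3}\Big).
\]
For the Kelvin--Voigt model the sound speed is $c=\beta^{-1/2}$.

\section*{Appendix}

\subsection*{Well-posedness of the direct problem}

For $\Re s>0$, $0<\gamma\leq1$ and $\rho\geq0$ we have
\[
\Re s^\gamma\geq|s|^\gamma\cos\frac{\pi\gamma}2,\qquad
\Re\frac{s}{1+\rho s^\gamma}=\frac{\Re s+\rho|s|^{2\gamma}\Re s^{1-\gamma}}{|1+\rho s^\gamma|^2}\geq\frac{\Re s}{|1+\rho s^\gamma|^2}.
\]
It follows that, for both laws and also in the exterior fluid,
\[
\Re\big(\bar s\,q(x,s)\big)\geq c_0\,\frac{|s|^2}{(1+|s|)^2}\,\Re s
\]
with a constant $c_0>0$. The form $\bar s\int(\nabla U\cdot\nabla\bar v+qU\bar v)\,dx$ is thus coercive on $H^1(\RR^3)$. By the Lax--Milgram lemma, \eqref{helm} has a unique solution, which is holomorphic in $s$ and satisfies
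\[
\|U(s)\|_{H^1}\leq C|s|\,\|F\|_{L^2}\qquad\text{for }\Re s\geq1.
\]
Hence $sU(s)$ is the Laplace transform of a unique $H^1$-valued distribution $u$ supported in $t\geq0$. This distribution solves \eqref{wave}.

\subsection*{Analyticity in time}

Let $n=0$ and $\varepsilon>0$, and write $\vartheta=\arg s$. For $0\leq\vartheta\leq\pi/2+\vartheta_0$, with $\vartheta_0>0$ small, the argument of $q(x,s)$ is nonnegative. As $|s|\to\infty$ it converges, uniformly in $x$ and $\vartheta$, to $(1+\alpha)\vartheta$ for (A), to $(2-\alpha)\vartheta$ for (B), and to $\vartheta$ in the exterior. Since $0<\alpha_-\leq\alpha\leq\alpha_+<1$, there are $\vartheta_0,\vartheta_1,R>0$ such that
\[
0\leq\arg q(x,s)\leq\pi-2\vartheta_1,\qquad|q(x,s)|\geq1\qquad\text{for }|s|\geq R,\quad0\leq\vartheta\leq\frac\pi2+\vartheta_0.
\]
For these $s$,
\[
\Re\Big(e^{-i(\pi/2-\vartheta_1)}\int\big(|\nabla U|^2+q|U|^2\big)dx\Big)\geq\sin\vartheta_1\,\|U\|_{H^1}^2.
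\]
The lower half plane is treated by conjugation. So $U(s)$ extends holomorphically and boundedly to the region $|s|>R$, $|\arg s|<\pi/2+\vartheta_0$. For $t>0$ we may then move the contour in the Laplace inversion formula so that it goes to infinity along the rays $\arg s=\pm(\pi+\vartheta_0)/2$. The resulting integral converges for complex $t$ in a sector around $(0,\infty)$, which proves that $u$ is analytic there.

\renewcommand{\refname}{\centerline{\large\sc References}}
{\footnotesize
\begin{thebibliography}{99}

\bibitem{AP18} S.~Acosta and B.~Palacios. Thermoacoustic tomography for an integro-differential wave equation modeling attenuation. {\em J. Differential Equations}, 264, 2018. arXiv:1703.09271.

\bibitem{AP25} S.~Acosta and B.~Palacios. Inverse photoacoustic tomography problem in media with fractional attenuation. arXiv:2510.03408, 2025.

\bibitem{Ca} M.~Caputo. Linear models of dissipation whose $Q$ is almost frequency independent, II. {\em Geophys. J. R. Astr. Soc.}, 13:529--539, 1967.

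\bibitem{FH} D.~Finch and K.~S. Hickmann. Transmission eigenvalues and thermoacoustic tomography. {\em Inverse Problems}, 29:104016, 2013.

\bibitem{FPR} D.~Finch, S.~Patch, and Rakesh. Determining a function from its mean values over a family of spheres. {\em SIAM J. Math. Anal.}, 35:1213--1240, 2004.

\bibitem{HN} S.~Holm and S.~P. N\"asholm. A causal and fractional all-frequency wave equation for lossy media. {\em J. Acoust. Soc. Am.}, 130:2195--2202, 2011.

\bibitem{Ho} A.~Homan. Multi-wave imaging in attenuating media. {\em Inverse Probl. Imaging}, 7:1235--1250, 2013.

\bibitem{HJK} J.~Hong, B.~Jin, and Y.~Kian. Identification of a spatially-dependent variable order in one-dimensional subdiffusion. {\em SIAM J. Math. Anal.}, 2025.

\bibitem{Hu} C.~Huang, L.~Nie, R.~Schoonover, L.~Wang, and M.~Anastasio. Photoacoustic computed tomography correcting for heterogeneity and attenuation. {\em J. Biomed. Opt.}, 17:061211, 2012.

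\bibitem{HKSY} X.~Huang, Y.~Kian, E.~Soccorsi, and M.~Yamamoto. Determination of source and initial values for acoustic equations with a time-fractional attenuation. arXiv:2111.05240, 2021.

\bibitem{Ja} J.~Janno. Uniqueness of simultaneous reconstruction of general space- and time-dependent sources and initial states in fractional diffusion equations and systems from single boundary measurements. arXiv:2604.25266, 2026.

\bibitem{KL} Y.~Kian and H.~Liu. Uniqueness and stability in determining the wave equation from a single passive boundary measurement. arXiv:2507.10012, 2025.

\bibitem{KSY} Y.~Kian, E.~Soccorsi, and M.~Yamamoto. On time-fractional diffusion equations with space-dependent variable order. {\em Ann. Henri Poincar\'e}, 19:3855--3881, 2018.

\bibitem{KU25} Y.~Kian and G.~Uhlmann. Determination of the sound speed and an initial source in photoacoustic tomography. {\em Trans. Amer. Math. Soc.}, 378, 2025.

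\bibitem{KU26} Y.~Kian and G.~Uhlmann. Simultaneous recovery of various time-dependent coefficients in a hyperbolic equation with space-time nonlocal attenuation. arXiv:2609.33393, 2026.

\bibitem{Kj} E.~Kjartansson. Constant $Q$-wave propagation and attenuation. {\em J. Geophys. Res.}, 84:4737--4748, 1979.

\bibitem{KM} C.~Knox and A.~Moradifam. Determining both the source of a wave and its speed in a medium from boundary measurements. {\em Inverse Problems}, 36:025002, 2020.

\bibitem{KS} R.~Kowar and O.~Scherzer. Attenuation models in photoacoustics. In {\em Mathematical Modeling in Biomedical Imaging II}. Springer, 2012.

\bibitem{LU} H.~Liu and G.~Uhlmann. Determining both sound speed and internal source in thermo- and photo-acoustic tomography. {\em Inverse Problems}, 31:105005, 2015.

\bibitem{Mo} A.~Moradifam. Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint. arXiv:2607.19799, 2026.

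\bibitem{Pa} B.~Palacios. Reconstruction for multi-wave imaging in attenuating media with large damping coefficient. {\em Inverse Problems}, 32:125008, 2016.

\bibitem{SU09} P.~Stefanov and G.~Uhlmann. Thermoacoustic tomography with variable sound speed. {\em Inverse Problems}, 25:075011, 2009.

\bibitem{SU13a} P.~Stefanov and G.~Uhlmann. Recovery of a source term or a speed with one measurement and applications. {\em Trans. Amer. Math. Soc.}, 365:5737--5758, 2013.

\bibitem{SU13b} P.~Stefanov and G.~Uhlmann. Instability of the linearized problem in multiwave tomography of recovery both the source and the speed. {\em Inverse Probl. Imaging}, 7:1367--1377, 2013.

\bibitem{Sz} T.~Szabo. Time domain wave equations for lossy media obeying a frequency power law. {\em J. Acoust. Soc. Am.}, 96:491--500, 1994.

\bibitem{TZC} B.~Treeby, E.~Zhang, and B.~Cox. Photoacoustic tomography in absorbing acoustic media using time reversal. {\em Inverse Problems}, 26:115003, 2010.

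\bibitem{Wi} M.~G. Wismer. Finite element analysis of broadband acoustic pulses through inhomogenous media with power law attenuation. {\em J. Acoust. Soc. Am.}, 120:3493--3502, 2006.

\end{thebibliography}}
\end{document}
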